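\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rems}[lem]{Remarks}

\newcommand{\ti}{\widetilde}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Pc}{\mathcal P}
\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\btw}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\subjclass[2020]{Primary 20F65, 20F67; Secondary 57M07}
\title{Pullbacks of convergence actions of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two convergence actions of a discrete group have a \emph{pullback} if both are equivariant quotients of a third one. Gerasimov and Potyagailo determined when this happens for two relatively hyperbolic actions. We give a necessary and sufficient condition for two arbitrary actions: certain intersection numbers must be finite.

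If one action is relatively hyperbolic, a pullback exists exactly when its peripheral subgroups are dynamically quasiconvex for the other action and the boundary of its coned-off Cayley graph admits a uniformly continuous Cannon--Thurston map. Neither requirement can be dropped, and an example for the free group of rank two shows that continuity is not enough.

We also prove that every non-elementary convergence action of any group fails to have a pullback with some other action.
\end{abstract}

\maketitle

\section{Introduction}

An action of a discrete group $G$ on a compactum (a compact Hausdorff space) is a \emph{convergence action} if it is properly discontinuous on distinct triples. In this paper ``an action $X$ of $G$'' means a minimal convergence action on a compactum $X$ with more than two points; for smaller spaces our questions are trivial. We assume neither countability nor metrizability. An action that is cocompact on distinct pairs is called a \emph{$32$-action}. These are the relatively hyperbolic actions, and the stabilizers of their parabolic points are the \emph{peripheral} subgroups.

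A \emph{pullback} of two actions $X,Y$ is a convergence action of $G$ on a compactum that maps continuously and equivariantly onto both. Our subject is the following question, which goes back to Gerasimov \cite{Ge1}.

\smallskip
$\mathsf{Q1}$: \textsl{Which pairs of actions of $G$ have a pullback?}
\smallskip

If $G$ is hyperbolic and $X=\partial G$, a pullback exists precisely when there is a Cannon--Thurston map $\partial G\to Y$. This can fail by a theorem of Baker and Riley \cite{BR}. Matsuda and Oguni \cite{MO} deduced that every $32$-action of a countable group has a partner with which it has no pullback. For finitely generated $G$, a pullback exists if both actions are $32$-actions (\cite{Ge2}, see also \cite{MOY1}) or both spaces are totally disconnected \cite{To}. For general $G$, Gerasimov and Potyagailo \cite[Theorems II and III]{GP1} proved that two $32$-actions have a pullback if and only if the peripheral subgroups of one are dynamically quasiconvex for the other.

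We first answer $\mathsf{Q1}$ with no hypothesis on either action. The diagonal action on $X\times Y$ has a unique minimal closed invariant subset $Z$ (Lemma \ref{joint}). An \emph{annulus} is a pair of disjoint closed sets. An annulus $\alpha=(A^-,A^+)$ in $X$ \emph{crosses} an annulus $\beta=(B^-,B^+)$ in $Y$ if $Z$ meets all four sets $A^\pm\times B^\pm$. Their \emph{intersection number} is
\[
i(\alpha,\beta)=\#\{g\in G: g\alpha\text{ crosses }\beta\}.
\]

\medskip\noindent\textbf{Theorem I} (Theorem \ref{general}). \emph{Two actions $X,Y$ have a pullback if and only if $i(\alpha,\beta)<\infty$ for all annuli $\alpha$ in $X$ and $\beta$ in $Y$.}

\medskip
When one action is relatively hyperbolic, the criterion takes a geometric form. The next theorem, our main result, contains that of \cite{GP1}.

\medskip\noindent\textbf{Theorem II} (Theorem \ref{main}). \emph{Let $X$ be a $32$-action with coned-off Cayley graph $\G$, and let $Y$ be any action. A pullback exists if and only if both of the following hold:}
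\begin{itemize}
\item[$\DQ$:] \emph{every peripheral subgroup of $X$ is dynamically quasiconvex for $Y$;}
\item[$\CT$:] \emph{there is an equivariant map $\partial\G\to Y$ that is uniformly continuous for a visual metric on $\partial\G$.}
\end{itemize}
\emph{If $Y$ is a $32$-action, or is totally disconnected, or is an inverse limit of actions of these two kinds, then $\DQ$ implies $\CT$.}

\medskip
The boundary $\partial\G$ is the set of conical points of $X$. The counterexample of \cite{BR} is a discontinuity at a conical point, and that of \cite{GP1} is a failure of $\DQ$. One may hope that there are no other obstructions.

\smallskip
$\mathsf{Q2}$: \textsl{Can the word ``uniformly'' be deleted from $\CT$?}
\smallskip

The answer is negative, already for a Fuchsian group.

\medskip\noindent\textbf{Theorem III} (Propositions \ref{indep} and \ref{wild}). \emph{Neither of $\DQ$, $\CT$ implies the other. Moreover, let $X=S^1$ be the action of the free group $F_2$ as a once-punctured torus group. There is an action $Y$ of $F_2$ such that the peripheral subgroups of $X$ are parabolic for $Y$ and the conical set of $X$ maps continuously and equivariantly to $Y$, but $X$ and $Y$ have no pullback.}

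\medskip
Finally we extend the theorem of Matsuda and Oguni to all groups and all actions.

\medskip\noindent\textbf{Theorem IV} (Theorem \ref{partner}). \emph{For every action $X$ of a group $G$ there is an action $Y$ of $G$ such that $X$ and $Y$ have no pullback.}

\medskip
In particular the universal convergence action considered in \cite{Ge1} exists for no group that has a non-elementary convergence action.

We now describe the sections and the earlier ideas that they use. Section 3 contains the short proof of Theorem I. It can be seen as a two-action form of the Dynkin property of \cite{Ge2}. Annuli come from Bowditch \cite{Bo3}, and the finiteness of crossings within one action is known \cite{Bo3,DZ}. The intersection number is modelled on those of Scott \cite{Sc} and Guirardel \cite{Gu}.

In Section 4 we adapt the visibility method of Karlsson \cite{Ka} and Gerasimov \cite{Ge2} to graphs whose coned-off subgroups are only dynamically quasiconvex. Section 5 proves Theorem II; the condition $\CT$ is a relative form of Mitra's criterion \cite{Mi}. Section 6 proves Theorem III. Examples of a related kind, in which all geodesic rays converge but a Cannon--Thurston map does not exist, are given in \cite{HMS}. Section 7 proves Theorem IV. As in \cite{MO}, we plant a bad action in an almost malnormal subgroup. In place of their amalgam we use a parabolic blow-up in the sense of de Souza \cite{So}, and we prove its convergence property without his finiteness and visibility assumptions. Section 8 collects corollaries.

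\section{Preliminaries}

\subsection{Nets and compactifications}
All nets in one argument have the same index set, and limits are taken along a fixed ultrafilter on it. We suppress indices, and assertions about nets are meant for almost all indices. Thus every net in a compactum converges, and a net $g$ in $G$ either is constant or leaves every finite set. In the second case we write $g\to\infty$.

An \emph{entourage} is a symmetric neighborhood $\bv$ of the diagonal. A set $A$ is \emph{$\bv$-small} if $A\times A\subset\bv$. A family of sets is \emph{null} if, for each $\bv$, all but finitely many of its members are $\bv$-small.

A \emph{compactification} of $G$ is a compactum $\ti X$ that contains $G$ as a dense open discrete subset and to which the left translations extend. We put $X=\ti X\setminus G$, denote limits in $\ti X$ by $\lim_X$, and write $x\sim_Xy$ if two nets have the same limit. The convergence property for $\ti X$ is equivalent \cite{Bo2} to the following condition on nets $g$ in $G$ and $z$ in $\ti X$:
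\[
g\to\infty\ \text{ and }\ z\not\sim_X g^{-1}\quad\Longrightarrow\quad gz\sim_X g. \tag{C}
\]
We then call $\ti X$ a \emph{convergence compactification}. Its boundary $X$ is the limit set, so it is an action in our sense if it has more than two points. A special case of (C) is
\[
g\to\infty\ \text{ and }\ k\in G\text{ constant}\quad\Longrightarrow\quad gk\sim_Xg. \tag{P}
\]
Conversely, every action $X$ is the boundary of a unique convergence compactification $\ti X$, its attractor sum \cite[Proposition 8.3.1]{Ge2}. An equivariant continuous map between actions extends continuously by the identity on $G$ \cite[Lemma 5.3]{GP1}.

\begin{dfn}
Let $\ti X,\ti Y$ be compactifications. A pair $(g,z)$ of nets in $G$ is \emph{bad for $(X,Y)$} if
\[
g\to\infty,\qquad g^{-1}z\not\sim_Xg^{-1},\qquad z\not\sim_Yg .
\]
\end{dfn}

The \emph{symmetry} $(g,z)\mapsto(g^{-1},g^{-1}z)$ turns bad pairs for $(X,Y)$ into bad pairs for $(Y,X)$.

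\begin{lem}\label{bad}
A compactification $\ti X$ satisfies \textup{(C)} if and only if there is no bad pair for $(X,X)$.
\end{lem}

\begin{proof}
The absence of bad pairs is (C) for $g^{-1}$ and for nets $z$ in $G$. Suppose that $z\not\sim g$ and $g^{-1}z\not\sim g^{-1}$ for a net $z$ in $\ti X$. Choose open neighborhoods $U$ of $\lim z$ and $U'$ of $\lim g^{-1}z$ whose closures miss $\lim g$ and $\lim g^{-1}$ respectively. The open set $U\cap gU'$ contains $z$, hence an element $z'$ of $G$. The pair $(g,z')$ is bad.
\end{proof}

Let $\Phi$ be a set of bounded real functions on $G$ containing the indicator function of $\{1\}$. The translates $x\mapsto f(kx)$, for $f\in\Phi$ and $k\in G$, embed $G$ in a product of intervals. The closure of $G$ is the compactification \emph{generated} by $\Phi$. We say that $f$ \emph{separates} two nets if its limits along them differ.

\begin{lem}\label{gen}
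The compactification generated by $\Phi$ satisfies \textup{(C)} provided that, for every net $g\to\infty$:
\begin{itemize}
\item[a)] no $f\in\Phi$ separates $g$ from $gk$, where $k$ is constant;
\item[b)] there are no $f,f'\in\Phi$ and net $z$ in $G$ such that $f$ separates $z$ from $g$ and $f'$ separates $g^{-1}z$ from $g^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(g,z)$ be a bad pair. Then some $f(k\,\cdot)$ separates $z$ from $g$, and some $f'(k'\,\cdot)$ separates $g^{-1}z$ from $g^{-1}$. By a), the nets $kgk'^{-1}$ and $kz$ violate b).
\end{proof}

\subsection{Dynamically quasiconvex subgroups}
Let $\ti X$ be a convergence compactification and $H<G$ an infinite subgroup. Its \emph{limit set} $\La_XH$, or $\La H$, is $\overline H\setminus H$. A point $x$ is \emph{conical} if $gx\not\sim g$ for some net $g\to\infty$. The subgroup $H$ is \emph{parabolic} if $\La H$ is a single point $q$. Such a point is not conical (\cite[Theorem 3A]{Tu}, \cite{Bo2}), that is,
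\[
gq\sim g\quad\text{for all }g\to\infty. \tag{N}
\]
The subgroup $H$ is \emph{dynamically quasiconvex} if the family $(g\La H)_{gH\in G/H}$ is null. Parabolic subgroups have this property trivially.

\begin{lem}\label{null}
\begin{itemize}
\item[a)] $H$ is dynamically quasiconvex if and only if the cosets $gH$ form a null family in $\ti X$.
\item[b)] If $H$ is parabolic, then for every entourage $\bv$ there is a finite set $F\subset G$ such that any two elements of $G\setminus F$ in the same coset $gH$ are $\bv$-close.
\item[c)] If $H$ acts cocompactly on $\ti X\setminus\La H$, then it is dynamically quasiconvex.
\end{itemize}
\end{lem}

\begin{proof}
a) One direction holds because $g\La H\subset\overline{gH}$. For the other, take a non-constant net of cosets. The corresponding translates of $\La H$ shrink to a point $a$. Let $g$ be any net of representatives. There is $\lambda\in\La H$ with $g\lambda\sim g$, by (C) if $\La H$ has at least two points and by (N) otherwise. Hence $\lim g=a$ for every choice of representatives.

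b) If $g,g'\to\infty$ and $gH=g'H$, then $g\sim gq=g'q\sim g'$ by (N).

c) Represent a non-constant net of cosets by $g$ with $g^{-1}$ in a compact fundamental set. Then $\lim g^{-1}\notin\overline H$, so $gh\sim g$ for every net $h$ in $H$.
\end{proof}

\subsection{Coned-off graphs and $32$-actions}
Let $S=S^{-1}\subset G$ be finite and let $H_1,\dots,H_m$ be infinite subgroups ($m\ge0$). The \emph{coned-off Cayley graph} has as vertices the elements of $G$ and the cosets $gH_j$. Its edges are $\{g,gs\}$, $s\in S$, and $\{g,gH_j\}$. It is connected if and only if $S$ and the $H_j$ generate $G$. We denote its metric by $d$ and the ball of radius $R$ about $1$ by $B_R$.

\begin{lem}[\cite{Ge1,GP2,Bo1}; see {\cite[Sections 2 and 3]{GP1}}]\label{rh}
Let $X$ be a $32$-action and $\Pc$ its set of peripheral subgroups.
\begin{itemize}
\item[a)] The action on $\ti X$ is cocompact on distinct pairs. Every non-conical point $p\in X$ is the only limit point of its stabilizer $P\in\Pc$, and $P$ acts cocompactly on $\ti X\setminus\{p\}$.
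\item[b)] $\Pc$ consists of finitely many conjugacy classes. For a set of representatives and a suitable $S$, the coned-off Cayley graph $\G$ is connected and hyperbolic. Its boundary $\partial\G$ is identified with the non-empty set of conical points of $X$.
\end{itemize}
\end{lem}

We identify the cone vertices of this graph with the parabolic points of $X$.

\section{Pullbacks of arbitrary actions}

Let $X,Y$ be actions of $G$. Let $\ti Z$ be the closure of the diagonal copy of $G$ in $\ti X\times\ti Y$, as in \cite{Ge1,MOY1}, and put $Z=\ti Z\setminus G\subset X\times Y$.

\begin{lem}\label{joint}
\begin{itemize}
\item[a)] $Z$ is the unique minimal closed invariant subset of $X\times Y$. The projections of $Z$ to $X$ and $Y$ are onto and have nowhere dense fibers.
\item[b)] $X$ and $Y$ have a pullback if and only if there is no bad pair for $(X,Y)$. In this case $\ti Z$ satisfies \textup{(C)}, and $Z$ is a pullback.
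\end{itemize}
\end{lem}

\begin{proof}
a) Let $(x,y)\in X\times Y$ and $g\to\infty$. All orbits in $X$ and $Y$ are infinite, and two cosets of subgroups of infinite index cannot cover $G$. So there is $k\in G$ with $kx\ne\lim_Xg^{-1}$ and $ky\ne\lim_Yg^{-1}$. Then $gk(x,y)\to\lim_Zg$. Thus every orbit closure contains $Z$. The projections are onto by minimality. If a fiber had interior points, finitely many of its translates would cover $Z$, and $X$ or $Y$ would be finite.

b) If there is a pullback, its limit set $Z'$ is a minimal one. The maps $Z'\to X$ and $Z'\to Y$ extend to attractor sums, so a bad pair for $(X,Y)$ would be bad for $(Z',Z')$. Conversely, a bad pair for $(Z,Z)$ is bad for one of $(X,X)$, $(Y,Y)$, $(X,Y)$, $(Y,X)$. Lemma \ref{bad} excludes the first two, and the symmetry interchanges the last two.
\end{proof}

\begin{thm}\label{general}
The actions $X,Y$ have a pullback if and only if $i(\alpha,\beta)$ is finite for all annuli $\alpha$ in $X$ and $\beta$ in $Y$.
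\end{thm}

\begin{proof}
Suppose that $\ti Z$ satisfies (C) and that $g\alpha$ crosses $\beta$ for a net $g\to\infty$. We may assume that $\lim_Xg^{-1}\notin A^+$. Choose $z^\pm\in Z$ with $gz^\pm\in gA^+\times B^\pm$. Then $z^\pm\not\sim_Zg^{-1}$, so $gz^\pm\sim_Zg$. Hence $\lim_Yg\in B^-\cap B^+$, which is absurd.

Conversely, let $(g,z)$ be bad for $(X,Y)$. By (P), neither $z$ nor $g^{-1}z$ is constant. Choose disjoint closed neighborhoods $A^-,A^+\subset X$ of $\lim_Xg^{-1}$ and $\lim_Xg^{-1}z$, and disjoint closed neighborhoods $B^-,B^+\subset Y$ of $\lim_Yg$ and $\lim_Yz$. By Lemma \ref{joint}a) there are constant points $w=(x,y)\in Z$ of each of the following kinds, and (C) in $\ti X$ and $\ti Y$ gives the stated conclusions.
\begin{itemize}
\item If $y\in B^\pm$ and $x\ne\lim_Xg$, then $w\in gA^-\times B^\pm$.
\item If $x\in A^+$ and $y\ne\lim_Yg^{-1}$, then $gw\in gA^+\times B^-$.
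\item If $x\ne\lim_Xz^{-1}g$ and $y\ne\lim_Yz^{-1}$, then $zw\in gA^+\times B^+$.
\end{itemize}
So $g\alpha$ crosses $\beta$. Since $g\to\infty$, we get $i(\alpha,\beta)=\infty$.
\end{proof}

\section{Visibility in coned-off graphs}

In this section $\G$ is any connected coned-off Cayley graph, with subgroups $H_1,\dots,H_m$. It need not be hyperbolic. All geodesics considered have their endpoints in $G$. A \emph{step} is a pair of elements of $G$ that are adjacent or lie in one coset $gH_j$. Consecutive elements of $G$ along a path form steps.

\begin{dfn}
An action $Y$ has the \emph{Mitra property} in $\G$ if for every entourage $\bv$ of $\ti Y$ there is $R$ such that the endpoints of every geodesic missing $B_R$ are $\bv$-close. It is \emph{visible} if a finite set $F$ of vertices can be used in place of $B_R$, and \emph{strongly visible} if moreover $F$ can be taken inside $G$.
\end{dfn}

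Following \cite{Ge2}, we call an entourage $\bv$ a \emph{divider} if $(\bigcap_{f\in F}f\bv)^3\subset\bv$ for some finite $F\subset G$, where the power denotes composition. Translates and finite intersections of dividers are dividers. We say that $Y$ has \emph{enough dividers} if they form a base of entourages of $\ti Y$.

\begin{lem}\label{div}
$32$-actions, totally disconnected actions, and inverse limits of such actions have enough dividers.
\end{lem}

\begin{proof}
For a $32$-action take a closed entourage $\bv$ of $\ti Y$ that misses a compact fundamental set of distinct pairs. Its translates intersect in the diagonal. By compactness their finite intersections form a base, and in particular $\bv$ is a divider. If $Y$ is totally disconnected then so is $\ti Y$, and the entourages that are equivalence relations form a base. If $Y$ is the inverse limit of actions $Y_j$, then $\ti Y$ embeds in $\prod\ti Y_j$, and preimages of dividers are dividers.
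\end{proof}

\begin{prop}\label{vis}
Suppose that all $H_j$ are dynamically quasiconvex for $Y$.
\begin{itemize}
\item[a)] If $Y$ has enough dividers, then it has the Mitra property.
\item[b)] If $Y$ has the Mitra property, then it is visible. If in addition all $H_j$ are parabolic for $Y$, then it is strongly visible.
\end{itemize}
\end{prop}

\begin{proof}
By (P) and Lemma \ref{null}a), for every entourage all but finitely many edges $\{g,gs\}$ and cosets $gH_j$ are small.

a) Let $\bv$ be a divider with finite set $F$, and put $\bv_n=\bigcap_{f\in F^n}f\bv$. Then $\bv_0=\bv$ and $\bv_{n+1}^3\subset\bv_n$. The metrization lemma \cite[Lemma 6.12]{Ke} gives a pseudometric $\varrho$ with
\[
\bv_n\subset\{\varrho<2^{-n-1}\},\qquad\{\varrho<1/4\}\subset\bv .
\]
Cosets are bounded in $\G$, so there is $D$ such that every step $(g,g')$ with $d(1,g)>D$ lies in $\bv$. Choose $L\ge1$ with $F\subset B_L$. Then $F^n\subset B_{nL}$, so every step with $d(1,g)>D+nL$ lies in $\bv_n$. Hence a step with $d(1,g)=r>D$ has $\varrho(g,g')\le2^{-(r-D)/L}$. A geodesic has at most $2r+1$ vertices at distance $r$ from $1$. If it misses $B_R$, where $R\ge D$, the $\varrho$-distance between its endpoints is at most
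\[
\sum_{r>R}(2r+1)2^{-(r-D)/L}.
\]
This is less than $1/4$ for large $R$.

b) Given $\bv$, choose $\bw$ with $\bw^3\subset\bv$. Let $R$ be given by the Mitra property for $\bw$, and choose $\bw'$ with $\bw'^{\,2R+4}\subset\bw$. Let $F$ consist of the endpoints of the edges $\{g,gs\}$ that are not $\bw'$-small and of the vertices $gH_j$ whose cosets are not $\bw'$-small. In the parabolic case use the finite subsets of $G$ from Lemma \ref{null}b) in place of these cone vertices. In both cases, consecutive elements of $G$ along a path missing $F$ are $\bw'$-close.

Let $\gamma$ be a geodesic from $g$ to $h$ that misses $F$. We may assume that it meets $B_R$. Let $g'$ be the last element of $G$ on $\gamma$ before it first enters $B_R$, or $g'=g$ if $g\in B_R$. Define $h'$ in the same way from the other end. Then $(g,g')$ and $(h',h)$ lie in $\bw$. Since $d(g',h')\le2R+4$, so does $(g',h')$. Thus $(g,h)\in\bv$.
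\end{proof}

\begin{prop}\label{suff}
If $X$ is strongly visible and $Y$ is visible in the same graph $\G$, then $X$ and $Y$ have a pullback.
\end{prop}

\begin{proof}
Suppose that $(g,z)$ is bad for $(X,Y)$. Take a closed entourage $\bv$ of $\ti Y$ that does not contain $(\lim_Yg,\lim_Yz)$, and let $F$ be the corresponding finite set of vertices. Fix a geodesic from $1$ to each vertex of $F$. Choose a geodesic $\gamma$ from $1$ to $z$. If it meets $F$, replace its initial segment up to its last vertex in $F$ by the fixed geodesic.

The endpoints of $g^{-1}\gamma$ have different limits in $\ti X$. By strong visibility $g^{-1}\gamma$ contains a constant $k\in G$, so $\gamma$ contains $gk$. As $gk\to\infty$, this vertex lies on none of the fixed geodesics. Hence the part of $\gamma$ from $gk$ to $z$ misses $F$, and $(gk,z)\in\bv$. This contradicts $gk\sim_Yg$.
\end{proof}

\section{Pullbacks with a $32$-action}

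Now let $X$ be a $32$-action, $\G$ its hyperbolic graph from Lemma \ref{rh}, and $Y$ any action. By Lemma \ref{div} and Proposition \ref{vis}, $X$ has the Mitra property and is strongly visible in $\G$, as was shown in \cite{Ge2}.

Let $(\cdot|\cdot)$ be the Gromov product in $\G$ based at $1$. It differs by a bounded amount from the distance between $1$ and a geodesic. So the Mitra property for $Y$ says that $(g|h)\to\infty$ implies $g\sim_Yh$. Likewise, a map $\varphi:\partial\G\to Y$ is uniformly continuous if $(\xi|\eta)\to\infty$ implies $\varphi(\xi)\sim_Y\varphi(\eta)$.

\begin{lem}\label{ct}
The condition $\CT$ is equivalent to the Mitra property for $Y$.
\end{lem}

\begin{proof}
Under the Mitra property, all sequences in $G$ converging to $\xi\in\partial\G$ have a common limit $\varphi(\xi)\in Y$. The map $\varphi$ is equivariant and uniformly continuous.

Conversely, let $\varphi$ be as in $\CT$. Its image is non-empty and invariant, hence infinite. Fix three points of $\partial\G$ with distinct images, and let $(g|h)\to\infty$. At most one of the three points has image $\lim_Yg^{-1}$, and at most one has unbounded Gromov product with $g^{-1}$. For a remaining point $\xi$ we have $\varphi(g\xi)=g\varphi(\xi)\sim_Yg$ and
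\[
(g|g\xi)=d(1,g)-(g^{-1}|\xi)+O(1)\to\infty .
\]
Choose $\eta$ for $h$ in the same way. By hyperbolicity $(g\xi|h\eta)\to\infty$. Therefore $g\sim_Y\varphi(g\xi)\sim_Y\varphi(h\eta)\sim_Yh$.
\end{proof}

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[1)] $X$ and $Y$ have a pullback;
\item[2)] $\DQ$ and $\CT$ hold;
\item[3)] $Y$ is visible in $\G$.
\end{itemize}
Under these conditions the fiber of $Z\to X$ over a conical point is a single point, and the fiber over a parabolic point $p$ with stabilizer $P$ is $\{p\}\times\La_YP$. If $Y$ has enough dividers, then $\DQ$ implies $\CT$.
\end{thm}

\begin{proof}
The implication $2)\Rightarrow3)$ and the last assertion follow from Lemma \ref{ct} and Proposition \ref{vis}. The implication $3)\Rightarrow1)$ is Proposition \ref{suff}.

Assume 1), so that $\ti Z$ satisfies (C). We first describe the fibers; compare \cite[Lemma 2.3]{MOY1}. Let $x$ be conical, say $kx\not\sim_Xk$ with $k\to\infty$. A point $z$ over $x$ then satisfies $kz\not\sim_Zk$, so $z=\lim_Zk^{-1}$. Thus the fiber is one point.

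Let $p$ be parabolic with stabilizer $P$, and let $K$ be a compact fundamental set for $P$ in $\ti X\setminus\{p\}$. For nets $a\to\infty$ in $P$ and $y$ in $G$ we have $\lim_Xa^{-1}=p$, so (C) gives
\[
\lim\nolimits_Xy\ne p\quad\Longrightarrow\quad ay\sim_Za. \tag{$*$}
\]
A net $g$ in $G$ with $\lim_Xg=p$ can be written as $g=ay$ with $a\in P$ and $y\in K$. Necessarily $a\to\infty$, so $g\sim_Za$. Hence the fiber over $p$ is $\{p\}\times\La_YP$.

To prove $\DQ$, represent a non-constant net of cosets of $P$ by $g$ with $g^{-1}\in K$. For every net $h$ in $P$ we have $h\not\sim_Xg^{-1}$. So $gh\sim_Zg$, and in particular $gh\sim_Yg$. Lemma \ref{null}a) applies.

It remains to prove the Mitra property for $Y$. Let $g,h$ be joined by a geodesic $\gamma$ with $d(1,\gamma)\to\infty$. By the Mitra property for $X$, they have the same limit $x\in X$. If $x$ is conical, then $g\sim_Zh$ by the description of the fiber. If $x=p$ is parabolic, write $g=ay$ as above. The geodesic $a^{-1}\gamma$ joins $y$ to $a^{-1}h$. Since $a$ fixes the vertex $p$,
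\[
d(p,a^{-1}\gamma)=d(p,\gamma)\to\infty .
\]
The Mitra property for $X$ now gives $\lim_Xa^{-1}h=\lim_Xy\in K$. Applying $(*)$ twice we obtain $h=a(a^{-1}h)\sim_Za\sim_Zg$.
\end{proof}

Together with Lemma \ref{div}, this proves Theorem II.

\section{Sharpness of the criterion}

The first example is a variant of \cite[Theorem I]{GP1}.

\begin{prop}\label{indep}
The condition $\CT$ does not imply $\DQ$, even for two $32$-actions.
\end{prop}

\begin{proof}
Let $G$ be free on $c,a_1,a_2,\dots$, and put $b_n=c^na_n$. Let $P$ and $Q$ be generated by the $a_n$ and by the $b_n$ respectively. The splittings $G=\langle c\rangle*P=\langle c\rangle*Q$ give $32$-actions $X$ and $Y$, in which the factors are peripheral. With $S=\emptyset$ their graphs $\G_X,\G_Y$ are trees.

The cosets $c^nP$ are distinct and contain $c^n$ and $b_n$. In $\ti Y$ these two sequences converge to distinct parabolic points. So $\DQ$ fails.

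Since $a_n=c^{-n}b_n$, a step of $\G_X$ in a coset $gP$ can be replaced by a path in $\G_Y$ whose vertices in $G$ lie in $gP\langle c\rangle$. These vertices are within $\G_X$-distance $4$ of the step. So a geodesic of $\G_X$ that is far from $1$ yields a path in $\G_Y$ missing any prescribed finite subset of $G$. As $\G_Y$ is a tree in which $Y$ is strongly visible, $Y$ has the Mitra property in $\G_X$.
\end{proof}

The next proposition answers $\mathsf{Q2}$. It also shows that $\DQ$ does not imply $\CT$.

\begin{prop}\label{wild}
Let $G=F_2$ act on $X=S^1$ as a once-punctured torus group, with peripheral subgroup $\langle c\rangle$ fixing $p$. There is an action $Y$ of $G$ such that
\begin{itemize}
\item[a)] $\langle c\rangle$ is parabolic for $Y$;
\item[b)] the identity of $G$ extends to a continuous equivariant map $\ti X\setminus Gp\to\ti Y$;
\item[c)] $X$ and $Y$ have no pullback.
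\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Construction.} Let $\Pi$ be the figure-eight knot group. It is a torsion-free lattice acting on $W=S^2$, and we put $\ti W=\Pi\cup W$. Identify $G$ with the fiber subgroup, the kernel of an epimorphism $\lambda:\Pi\to\mathbb Z$. A cusp $q\in W$ has stabilizer $\langle c,t\rangle\cong\mathbb Z^2$, where $\lambda(t)=1$. There is a $G$-equivariant continuous map of $S^1$ onto $S^2$ \cite{Mc,Bo4}. It extends to a continuous map $\ti X\to\ti W$, which sends $p$ to $q$. In this way we regard functions on $\ti W$ as functions on $\ti X$.

Choose a loxodromic element $s\in\Pi$ with $\lambda(s)>0$ that generates the stabilizer of each of its fixed points $s^\pm$. The group $\langle s\rangle$ acts properly and cocompactly on $\ti W\setminus\{s^\pm\}$; let $K$ be a compact fundamental set. A partition of unity gives a continuous function $\rho:\ti W\to[-\infty,\infty]$ with
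\[
\rho(sx)=\rho(x)+1,\qquad\rho^{-1}(\pm\infty)=\{s^\pm\}.
\]
Choose an integer $n_0\ge1$ that exceeds all values of $\rho$ on the compact set $\langle c,t\rangle\cup\{q\}$. For $n\ge n_0$ put
\[
\gamma_n=c^{j_n}t^{n^3},\qquad f_n(x)=\theta\bigl(\rho(\gamma_n^{-1}x)/n-1\bigr),
\]
where $\theta(r)=\min(1,\max(0,r))$ and the integers $j_n$ are chosen as follows. The preimage of $t^{n^3}\{\rho\ge n\}$ in $\ti X$ is compact and misses $p$. Its translates under $c^j$ converge to $p$ as $j\to\infty$. So we can choose the $j_n$ inductively to make the supports of the $f_n$ in $\ti X$ pairwise disjoint and convergent to $p$.

The function $f=\sum f_n$ takes values in $[0,1]$, is continuous on $\ti X\setminus\{p\}$, and vanishes on $\langle c\rangle$. Let $\ti Y$ be the compactification of $G$ generated by $f$ and the continuous functions on $\ti W$. We will show that it satisfies (C).

\smallskip\noindent\textbf{Step 2.} \emph{Markers.} In Steps 2 and 3 limits are taken in $\ti W$. For nets in $\Pi$ write $\btw xwy$ if $w^{-1}x\not\sim w^{-1}y$. This relation implies $\btw xw{y'}$ or $\btw{y'}wy$ for any net $y'$. By Lemma \ref{bad}, if $w^{-1}w'\to\infty$, then $\btw{w'}wy$ and $\btw w{w'}y$ cannot both hold.

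A \emph{marker} is a net $\alpha=\gamma_ns^u$ with $n\to\infty$ and $n\le u\le2n$. It \emph{marks} a pair of nets $x,y$ if the limits of $\alpha^{-1}x$ and $\alpha^{-1}y$ are $s^+$ and $s^-$ in some order.

\emph{If $f$ separates nets $x,y$ in $G$ and $x\sim y$, then some marker marks them.} Indeed, say $\lim f(x)>\lim f(y)$, and choose $n$ with $f_n(x)=f(x)$. Then $a=\lim f_n(x)$ exceeds $b=\lim f_n(y)$. Each $f_n$ is continuous on $\ti W$, so $n\to\infty$. For $u=\lfloor n(1+\frac{a+b}2)\rfloor$ we have $\rho(\alpha^{-1}x)\to+\infty$ and $\rho(\alpha^{-1}y)\to-\infty$.

\emph{If $\alpha=\gamma_ns^u$ is a marker, $\beta\to\infty$ in $\Pi$, and $\btw1\beta\alpha$, then}
\[
\beta=\gamma_ns^jk\quad\text{with }0\le j\le u\text{ and }k\text{ constant}. \tag{1}
\]
Suppose not. Then $\beta^{-1}\gamma_ns^j\to\infty$ for every net $j\in[0,u]$. By (N),
\[
\beta^{-1}\sim\beta^{-1}q=\beta^{-1}\gamma_nq\sim\beta^{-1}\gamma_n .
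\]
Write $\beta^{-1}\gamma_n=\delta s^v$ with $\delta^{-1}\in K$. If $\delta\to\infty$, then $\delta s^v\sim\delta\sim\delta s^{v+u}$ by (C). If $\delta$ is constant, the interval $[v,v+u]$ contains no constant integer. Its ends then both tend to $+\infty$ or both to $-\infty$, and again $\delta s^v\sim\delta s^{v+u}$. Hence $\beta^{-1}\sim\beta^{-1}\alpha$, contrary to $\btw1\beta\alpha$.

\smallskip\noindent\textbf{Step 3.} \emph{Let $g\to\infty$ and $z$ be nets in $G$ marked by $\alpha=\gamma_ns^u$. Then}
\begin{itemize}
\item[(i)] $g^{-1}z\sim g^{-1}$;
\item[(ii)] \emph{no marker marks $g^{-1},g^{-1}z$.}
\end{itemize}
If (i) fails, put $\beta=g$. If (ii) fails for a marker $\alpha'=\gamma_ms^{u'}$, put $\beta=g\alpha'$. In both cases $\beta\to\infty$ and $\btw1\beta z$.

We may assume that (1) holds. This is clear if $\alpha^{-1}\beta$ is constant. Otherwise, since $\btw g\alpha z$, we have $\btw\beta\alpha z$ or $\btw g\alpha\beta$. The first alternative excludes $\btw\alpha\beta z$, so $\btw1\beta\alpha$ and Step 2 applies. The second alternative is impossible in case (i). In case (ii) it reads $\btw1{g^{-1}\alpha}{\alpha'}$, and Step 2 applies after replacing $(g,z,\alpha,\alpha')$ by $(g^{-1},g^{-1}z,\alpha',\alpha)$.

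In case (i), $\lambda(\beta)=0$, whereas (1) gives $\lambda(\beta)\to\infty$. In case (ii),
\[
m^3+u'\lambda(s)=\lambda(\beta)=n^3+j\lambda(s)+\lambda(k).
\]
Since $m,n\to\infty$, $0\le u'\le2m$ and $0\le j\le2n$, this forces $m=n$. The net $\beta^{-1}=\alpha'^{-1}g^{-1}$ tends to $s^+$ or $s^-$. On the other hand $\gamma_n^{-1}\to q$. So $\beta^{-1}=k^{-1}s^{-j}\gamma_n^{-1}$ tends to a parabolic point if $j$ is constant, and to $k^{-1}s^-$ if $j\to\infty$. Therefore $k^{-1}s^-\in\{s^+,s^-\}$. As $\Pi$ is discrete and torsion-free, $k\in\langle s\rangle$. Now (1) gives $g\in\gamma_n\langle s\rangle\gamma_n^{-1}$, and $\lambda(g)=0$ gives $g=1$. This contradiction proves (ii).

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.} We check Lemma \ref{gen}. If $f$ separated $g\to\infty$ from $z=gk$, then a marker would mark $g,z$, contrary to (i). This gives condition a) of the lemma. In condition b), each of the pairs $g,z$ and $g^{-1},g^{-1}z$ is either separated in $\ti W$ or marked. Two separations in $\ti W$ are excluded by Lemma \ref{bad}, and the other cases by Step 3 and the symmetry. So $\ti Y$ satisfies (C). Its boundary $Y$ maps onto $S^2$, hence is an action.

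Every generating function of $\ti Y$ is continuous on $\ti X\setminus Gp$, which gives assertion b). A translate $f(k\,\cdot)$ is continuous at $p$ if $k\notin\langle c\rangle$, and vanishes on $\langle c\rangle$ if $k\in\langle c\rangle$. So $\La_Y\langle c\rangle$ is one point, at which $f=0$. This gives a). Finally, $f_n=1$ near $\gamma_ns^+\in\La_WG$. So there are $g_n\in G$ with $f_n(g_n)=1$, and they converge to $p$ in $\ti X$. The fiber of $Z$ over $p$ is thus larger than $\{p\}\times\La_Y\langle c\rangle$, and Theorem \ref{main} gives c).
\end{proof}

\section{Actions without a pullback}

We use two published results.
\begin{itemize}
\item[(R1)] \cite[Corollary 1.3]{MO}, based on \cite{BR}: every non-elementary hyperbolic group $V$ has an action $W$ that has no pullback with $\partial V$.
\item[(R2)] \cite[Theorems 5.1 and 2.4]{MOY2}: if $H'$ is a non-abelian free subgroup of a hyperbolic group $C$, then $C$ has a finitely generated, virtually non-abelian free, quasiconvex, almost malnormal subgroup $V$ such that $V\cap H'$ has finite index in $V$.
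\end{itemize}

\begin{lem}\label{maln}
For every action $X$ of $G$ there is a non-elementary hyperbolic subgroup $V<G$ such that
\begin{itemize}
\item[a)] the closure of $V$ in $\ti X$ is its Gromov compactification $V\cup\partial V$;
\item[b)] $V$ acts cocompactly on $\ti X\setminus\La V$;
\item[c)] $g\La V\cap\La V=\emptyset$ for all $g\notin V$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{A Schottky group.} Take loxodromic elements $a,b$ with four distinct fixed points. After passing to powers, there are sets $A_x\subset\ti X\setminus\{1\}$, for $x\in\{a^{\pm1},b^{\pm1}\}$, with pairwise disjoint closures and with $x(\ti X\setminus A_{x^{-1}})=A_x$. The group $H=\langle a,b\rangle$ is free.

For an infinite reduced word $x_1x_2\dots$, each of the sets $x_1\cdots x_{n-1}A_{x_n}$ contains the closure of the next in its interior. These sets shrink to a point by (C), because $(x_1\cdots x_{n-1})^{-1}\in A_{x_{n-1}^{-1}}$ and $x_{n-1}^{-1}\ne x_n$. So the closure of $H$ is $H\cup\partial H$. Put $\La=\La H$, and let $D$ be the closure of $\ti X\setminus\bigcup A_x$. Then $D$ misses $\La$. A point outside $HD$ lies in all sets of some such nested sequence, so $HD=\ti X\setminus\La$.

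By Lemma \ref{null}c), $H$ is dynamically quasiconvex. Hence $H$ has finite index in the stabilizer $C$ of $\La$, and by (P) the closure of $C$ is $C\cup\partial C$.

\smallskip\noindent\textbf{Step 2.} \emph{Avoiding the other translates of $\La$.} Choose an entourage $\bu$ that contains no pair of points from two different sets $A_x$. Let $E$ be the union of the finitely many translates $g\La\ne\La$ that are not $\bu$-small.

Every translate $L\ne\La$ meets $\La$ in a nowhere dense subset of $\La$. Otherwise $L$ contains a neighborhood in $\La$ of the repelling point of some $h\in H\setminus\{1\}$. For large $n$ the sets $h^nL$ are not $\bu$-small, so one of them occurs infinitely often. It contains all of $\La$ except possibly one point, and hence all of $\La$. Thus $g\La\supsetneq\La$ for some $g$. The sets $g^n\La$ then increase strictly, contrary to dynamical quasiconvexity.

Consequently there is a reduced word $w$ such that no point of $\La$ beginning with $w$ lies in $E$. Suppose that $\xi=x_1x_2\ldots\in\La$ lies in a translate $L\ne\La$, and take $\eta\in L\setminus\{\xi\}$. For large $n$ the element $(x_1\cdots x_n)^{-1}$ sends $\xi$ into $A_{x_{n+1}}$ and $\eta$ into $A_{x_n^{-1}}$. So it sends $L$ into $E$, and the tail $x_{n+1}x_{n+2}\dots$ does not begin with $w$. Thus $\xi$ contains $w$ only finitely often.

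Choose two reduced words, each containing both $w$ and $w^{-1}$, one beginning and ending with $a$ and the other with $b$. They freely generate a subgroup $H'$, all of whose limit points contain $w$ infinitely often. Hence $\La H'\cap g\La=\emptyset$ for $g\notin C$.

\smallskip\noindent\textbf{Step 3.} Let $V<C$ be given by (R2). Quasiconvexity gives a). For $g\notin C$, assertion c) follows from $\La V\subset\La H'$. For $g\in C\setminus V$ it holds because quasiconvex subgroups of $C$ with finite intersection have disjoint limit sets.

By quasiconvexity $V$ has a compact fundamental set $K'$ in $(C\cup\partial C)\setminus\La V$. The $V$-translates of $K'\cup(K'\cap C)D$ cover $\ti X\setminus\La V$. This set misses $\La V$. It is compact, since $gy\sim g$ for nets $g\to\infty$ in $C$ and $y$ in $D$. This proves b).
\end{proof}

\begin{thm}\label{partner}
For every action $X$ of $G$ there is an action $Y$ having no pullback with $X$.
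\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{Collapsing and blowing up.} Take $V$ from Lemma \ref{maln} and $W$ from (R1), and put $\ti W=V\cup W$. The translates of $\La V$ form a null family of disjoint closed sets. Collapsing each of them to a point gives a compactification $\ti T$ of $G$, which satisfies (C) by Lemma \ref{bad}. Let $p$ be the image of $\La V$. Its stabilizer is $V$, which is parabolic and acts properly and cocompactly on $\ti T\setminus\{p\}$.

Choose a continuous function $\chi\ge0$ on $\ti T\setminus\{p\}$, with compact support $K$, such that $\sum_{v\in V}\chi(v^{-1}x)=1$. For $\varphi\in C(\ti W)$ put
\[
\widehat\varphi(x)=\sum_{v\in V}\chi(v^{-1}x)\varphi(v).
\]
This function is bounded and continuous on $\ti T\setminus\{p\}$. Let $\ti Y$ be the compactification of $G$ generated by $C(\ti T)$ and all the $\widehat\varphi$.

A net $x$ in $G$ tends to $p$ if and only if it has a \emph{decomposition}
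\[
x=vy,\qquad v\to\infty\text{ in }V,\qquad\lim\nolimits_Ty\ne p .
\]
Put $\omega(x)=\lim_Wv$. By properness, $\widehat\varphi(x)$ is an average of the values of $\varphi$ on $vF$, for a fixed finite $F\subset V$. So $\lim\widehat\varphi(x)=\varphi(\omega(x))$ by (P) in $\ti W$. In particular $\omega(x)$ does not depend on the decomposition. Therefore two nets separated by a generating function either have different limits in $\ti T$, or both tend to $p$ with different values of $\omega$. In the second case we say that they are \emph{separated at $p$}.

\smallskip\noindent\textbf{Step 2.} \emph{$\ti Y$ satisfies} (C). If $g=vy$ is a decomposition and $k$ is constant, then $gk=v(yk)$ is one too. This gives condition a) of Lemma \ref{gen}.

Suppose that $g,z$ violate condition b). The pairs $g,z$ and $g^{-1},g^{-1}z$ are not both separated in $\ti T$. By the symmetry we may assume that $g,z$ are separated at $p$. For any decompositions $g=vy$ and $z=v_1y_1$ we have $v\not\sim_Wv_1$. By (P) and (C) in $\ti W$, it follows that $v^{-1}v_1\to\infty$ and $v^{-1}v_1\sim_Wv^{-1}$. Hence
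\[
\lim\nolimits_Tv^{-1}=\lim\nolimits_Tv^{-1}z=p,\qquad\omega(v^{-1})=\omega(v^{-1}z). \tag{2}
\]
If $g\in V$, take $v=g$. Then (2) says that $g^{-1},g^{-1}z$ are separated neither in $\ti T$ nor at $p$, a contradiction.

If $g\notin V$, choose $v,w\in V$ with $v^{-1}gp\in K$ and $w^{-1}g^{-1}p\in K$, and put $g_0=v^{-1}gw$. Then $g_0^{\pm1}p\in K$. We claim that
\[
\lim\nolimits_Tg_0^{\pm1}\ne p,\qquad\text{and}\qquad g_0^{\pm1}x\sim_Tg_0^{\pm1}p\ \text{ whenever }\lim\nolimits_Tx=p. \tag{3}
\]
This is clear if $g_0$ is constant. If $g_0\to\infty$, then $\lim_Tg_0^{\pm1}=\lim_Tg_0^{\pm1}p\in K$ by (N), and (C) applies.

The net $g_0w^{-1}$ does not tend to $p$. This follows from (3) if $w\to\infty$, and from (3) and (P) if $w$ is constant. As $g$ tends to $p$, the expression $g=v(g_0w^{-1})$ is a decomposition, so (2) holds for this $v$. Now
\[
g^{-1}=w\,(g_0^{-1}v^{-1}),\qquad g^{-1}z=w\,(g_0^{-1}v^{-1}z).
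\]
By (2) and (3), the two nets in parentheses tend to the same point of $K$. If $w$ is constant, $g^{-1}$ and $g^{-1}z$ have the same limit in $\ti T$, different from $p$. If $w\to\infty$, both tend to $p$ with $\omega=\lim_Ww$. In both cases we have a contradiction.

\smallskip\noindent\textbf{Step 3.} The translate $\widehat\varphi(k\,\cdot)$ is continuous at $p$ if $k\notin V$, and is again of the form $\widehat\psi$ if $k\in V$. Hence the closure of $V$ in $\ti Y$ is $\ti W$. In particular $Y$ has more than two points and is an action. By Lemma \ref{joint}, $V$ has a bad pair for $(\partial V,W)$. This pair is bad for $(X,Y)$.
\end{proof}

\section{Corollaries}

\begin{cor}\label{list}
Let $G$ be a group.
\begin{itemize}
\item[a)] The members of a family of actions of $G$ are all quotients of one convergence action if and only if every two of them have a pullback.
\item[b)] Let $X$ be a $32$-action and $Y$ any action. An equivariant continuous map $X\to Y$ exists if and only if the peripheral subgroups of $X$ are parabolic for $Y$ and $\CT$ holds.
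\item[c)] If $G$ is hyperbolic, an action $Y$ admits a Cannon--Thurston map $\partial G\to Y$ if and only if all intersection numbers between annuli of $\partial G$ and of $Y$ are finite.
\item[d)] For two $32$-actions $X,Y$ the following are equivalent:
\begin{itemize}
\item[d1)] they have a pullback;
\item[d2)] every peripheral subgroup $P$ of $X$ acts cocompactly on the distinct pairs of $\La_YP$;
\item[d3)] $G$ is generated by a finite set and finitely many subgroups that are parabolic for both actions.
\end{itemize}
\item[e)] If $G$ has a non-elementary convergence action, then no convergence action of $G$ maps equivariantly onto all actions of $G$.
\end{itemize}
\end{cor}

\begin{proof}
a) Take the closure of $G$ in the product of all the attractor sums. A bad pair for this compactification is bad for two of the factors. Apply Lemmas \ref{bad} and \ref{joint}.

b) If the map exists, then $X$ is a pullback and its parabolic subgroups are parabolic for $Y$. Conversely, the two conditions give a pullback by Theorem \ref{main}. The projection $Z\to X$ has one-point fibers, so it is a homeomorphism.

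c) All points of $\partial G$ are conical. So by Theorem \ref{main} a pullback exists if and only if $\partial G$ maps to $Y$. Apply Theorem \ref{general}.

d) By \cite[Theorem III]{GP1}, d2) is equivalent to $\DQ$, hence to d1) by Theorem II. Assume d1). Two distinct points of $Z$ differ in some coordinate, so $Z$ is a $32$-action. Lemma \ref{rh}b) for $Z$ gives d3). Assume d3). By Proposition \ref{vis}, both actions are strongly visible in the corresponding coned-off graph, and Proposition \ref{suff} gives d1).

e) Such an action would be a pullback of every pair, contrary to Theorem \ref{partner}.
\end{proof}

\begin{rems}
Statement b) extends \cite[Theorem 1.1]{MOY1} and \cite[Corollary 6.1]{GP1}, where $Y$ is also a $32$-action. Statement c) gives one answer, in terms of the boundary actions alone, to \cite[Question 1.4]{DZ}. Statement e) was proved for countable relatively hyperbolic groups in \cite{MO}.

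The equivalence of d1) and d2) is the main theorem of \cite{GP1}, and d3) can also be extracted from the methods of \cite{Ge2,GP1}. Our proof of the necessity of d2) is different. The arXiv version of \cite{GP1} uses the cocompactness of a peripheral subgroup $Q$ of $Y$ on $X\setminus\La_XQ$. This can fail: take $G=A*B*C$ with infinite factors, with $A*B$ and $C$ peripheral for $X$, and with $A$ and $Q=B*C$ peripheral for $Y$. The proof of Theorem \ref{main} does not need this property.
\end{rems}

\end{document}
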